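\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aa}{\mathcal{A}^{\mathrm{alg}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{On algebraic symmetries of non-commutative pencils}
\author{Claude}
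\date{Autonomous unpublished manuscript}

\keywords{non-commutative integrable systems; non-commutative Laurent bi-orthogonal polynomials; quasi-determinants; algebraic series.}

\begin{abstract}
To every commutative series $P(x,y)$, Kontsevich attached an automorphism of $\C\la X,Y\ra$ which preserves the conjugacy class of each $X+tY$. He conjectured that it is algebraic when $P$ is rational. Firstly, we express this automorphism through Toeplitz quasi-determinants by using non-commutative Laurent bi-orthogonal polynomials. Then we prove the conjecture. Finally, we classify the algebraic isospectral automorphisms. Up to inner ones, they correspond to the products $P=UV$ in which $U$ is algebraic in $x$ and rational in $y$, while $V$ is algebraic in $y$ and rational in $x$. Only inner ones can be rational. The results hold for pencils of every degree.
\end{abstract}

\maketitle

\section{Introduction}

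Universal symmetries of a matrix pencil were proposed by Kontsevich \cite[Sec.~2]{Kon} as a basic example of non-commutative integrability. Generic pairs of $d\times d$ matrices $(X,Y)$, taken up to conjugation, are fibred over the plane curves $\det(1-xX-yY)=0$, and the fibres are torsors over the Jacobians. He asked for the translations along the fibres which are given by one formula for all $d$. These are automorphisms of $\C\la X,Y\ra$ preserving the conjugacy class of every $X+tY$.

Let $c_{n,m}$ be the sum of all words with $n$ letters $X$ and $m$ letters $Y$. A commutative series $P=\exp\big(\sum f_{n,m}x^ny^m\big)$ with $P(0,0)=1$ defines a derivation
\begin{align}\label{delta}
\delta(X)=\Big[\sum f_{n,m}c_{n,m},\,X\Big],\qquad \delta(Y)=0.
\end{align}
Its exponential is such a symmetry. It has the form $X\mapsto RXR^{-1}$, $Y\mapsto Y$ for a series $R\in\C\la X,Y\ra$. The following results surround this construction.

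(i) For $P=1-xy$, Kontsevich found that $R=1-YX-C$, where $C$ solves the quadratic equation $C=X(1-C)^{-1}Y$. Related equations were studied through quasi-determinants by Berenstein, Retakh, Reutenauer and Zeilberger \cite{BRRZ}.

(ii) For every polynomial $P$, he observed that $R$ becomes an algebraic function when $X$ and $Y$ are made to commute \cite[Thm.~2]{Kon}.

(iii) The commutative algebraicity theorems of \cite{Kon} were taken up by Reutenauer and Robado \cite{RR} and by Kassel and Reutenauer \cite{KR}. The periodicity conjecture of the same note was proved by Iyudu and Shkarin \cite{IS}.

On the evidence of (i) and (ii), Kontsevich proposed the Ansatz that $P$ be rational, and conjectured that $\exp(\delta)$ is then defined on some ``algebraic extension'' of the free algebra. To our knowledge, this has remained open beyond his example. He did not specify the extension. We take the algebra of algebraic series of Chomsky and Sch\"utzenberger \cite{CS}, which he uses elsewhere in \cite{Kon} and which contains the series in (i). In this paper we prove the conjecture, and we determine all symmetries having this property.

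Our quasi-determinant formulas follow the work of Wang and Li \cite{WL} on the non-commutative leapfrog map. They realized a step of that map as a spectral transformation of non-commutative Laurent bi-orthogonal polynomials, and solved it by Toeplitz quasi-determinants. There the weight is multiplied by a power of the spectral parameter. Here we let the weight be a function of the pencil itself.

Algebraic series are recalled in section \ref{sec2}, where we also describe their values on triangular matrices.

In section \ref{sec3}, we work with a pencil $X_0+tX_1+\dots+t^kX_k$ of any degree. We obtain $\exp(\delta)$ from the factorization of a weight, and show that $R$ is the limit of the normalization factors of its bi-orthogonal polynomials. Up to inner automorphisms, every isospectral automorphism arises in this way.

In section \ref{sec4}, we show that a transformation of Geronimus type is governed by a finite system of non-commutative equations. This proves the conjecture (Corollary \ref{cor}). It also gives algebraic symmetries which lie outside the Ansatz.

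The converse is the subject of section \ref{sec5}. For $k=1$, Theorem \ref{main} states that
\begin{align*}
R\ \text{is algebraic}\quad\Longleftrightarrow\quad P=UV\ \text{ with }\ U\in K_x(y),\ V\in K_y(x),
\end{align*}
where $K_x$ and $K_y$ are the fields of algebraic Laurent series in $x$ and in $y$. The theorem also gives the criterion up to inner automorphisms. Moreover, it shows that a rational symmetry is inner, so an extension beyond rational series is really needed.

\section{Non-commutative algebraic series}\label{sec2}

In this section, we fix the notation and prove a restriction on algebraic series. Their standard closure properties are collected in the appendix.

\subsection{Algebraic series and automorphisms}
Fix $k\geq1$. Let $\A=\C\la X_0,\dots,X_k\ra$, and let $\m$ be the ideal of series with zero constant term. By the constant term we always mean the coefficient of the empty word. We write $S\la X\ra$ for the series with central coefficients in $S$. All automorphisms are continuous, and $\Ad g$ is the conjugation by a unit $g$, which we normalize to have constant term $1$.

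\begin{definition}\label{defalg}
A system $F_i(X;\xi_1,\dots,\xi_r)=0$, $1\le i\le r$, is \emph{regular} if the non-commutative series $F_i$ have zero constant terms, and the scalar matrix $J$ of the coefficients of $\xi_j$ in $F_i$ is invertible. A series is \emph{algebraic} if, up to an additive constant, it is a component of the solution in $\m^{\oplus r}$ of a regular system with polynomial $F_i$.
\end{definition}

The solution exists and is unique, since $\xi\mapsto\xi-J^{-1}F$ is an $\m$-adic contraction. In this form, regular polynomial systems are the proper systems of \cite{CS}; see also \cite[Ch.~6]{Sta}. The algebraic series form a subalgebra $\Aa$. It contains the \emph{rational} series, which are obtained from polynomials by ring operations and inversion of units.

An automorphism $\Psi$ is called algebraic (resp.\ rational) if all $\Psi(X_i)$ are. It is so \emph{up to an inner automorphism} if some $\Ad g\circ\Psi$ is.

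For a commuting variable or tuple of variables $a$, we denote by $\OO_a$ the ring of series in $\C[[a]]$ which are algebraic over $\C(a)$, and by $K_a$ its fraction field.

\subsection{Evaluation on triangular matrices}
Take commuting variables $a=(a_0,\dots,a_k)$ and $a'=(a'_0,\dots,a'_k)$, and consider the representation
\begin{align}\label{rho}
\rho(X_i)=\begin{pmatrix}a_i&\delta_{i,0}\\0&a_i'\end{pmatrix},\qquad
\rho(h)=\begin{pmatrix}h(a)&\Delta h\\0&h(a')\end{pmatrix},\quad h\in\A.
\end{align}
Here $h(a)$ is the commutative image of $h$. The series $\Delta h\in\C[[a,a']]$ is a difference derivative in the sense of \cite{KVV}. The next statement is a variant of a theorem of Makarov \cite{Mak} on subsets of $a^*b^*$, and it is proved in the same way; see also \cite{Aug} for derivatives of algebraic series.

\begin{proposition}\label{tri}
If $h$ is algebraic, then $\Delta h=A/B$, where $A$ and $B$ belong to the ring generated by $\OO_a$ and $\OO_{a'}$, and $B(0,0)\ne0$. If $h$ is rational, then $A$ and $B$ can be chosen to be polynomials.
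\end{proposition}

\begin{proof}
Apply $\rho$ to a regular polynomial system $F(X;\xi)=0$ which defines $h$. The upper right entries give a linear system for the $\Delta\xi_j$. Its coefficients are polynomials in $a$, $a'$, $\xi(a)$ and $\xi(a')$, and its matrix equals $J$ at $a=a'=0$. Since $\xi_j(a)\in\OO_a$ by Proposition \ref{closure}(4), Cramer's rule gives the first claim. The second follows from $\Delta(h_1h_2)=h_1(a)\Delta h_2+(\Delta h_1)h_2(a')$ and $\Delta(h^{-1})=-h(a)^{-1}h(a')^{-1}\Delta h$.
\end{proof}

\section{Isospectral automorphisms and non-commutative Laurent bi-orthogonal polynomials}\label{sec3}

In this section, we construct the symmetries of the pencil
\begin{align*}
Z=Z(t)=X_0+tX_1+\dots+t^kX_k.
\end{align*}
An automorphism $\Psi$ of $\A$ is \emph{isospectral} if $\Psi(Z(c))$ is conjugate to $Z(c)$ for every $c\in\C$, and $\Psi(X_k)$ is conjugate to $X_k$.

Let $z$ be a commuting variable which stands for $Z$, and put
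\begin{align*}
s=t^{-1},\qquad x=z,\qquad y=z/t^k.
\end{align*}
We use two multiplicative groups,
\begin{align*}
\mathcal S=\Big\{1+\sum_{n\ge1}\sum_{m=0}^{kn}p_{n,m}z^nt^{-m}\Big\}\ \subset\ \Gamma=1+z\,\C(t)[[z]].
\end{align*}
For $k=1$ we set $X=X_0$ and $Y=X_1$. Then $\mathcal S$ consists of all $P\in\C[[x,y]]$ with $P(0,0)=1$. The larger group $\Gamma$ is only needed to break an element of $\mathcal S$ into simple factors.

\subsection{Factorization of the weight}
What follows is a formal version of the factorization method for Lax equations \cite{AvM,RS}. Let $\n\subset\C(t)$ consist of the functions vanishing at $t=\infty$, so that $\C(t)=\C[t]\oplus\n$. To $P\in\Gamma$ we attach the \emph{weight}
\begin{align*}
W=W^P=P(t,Z)\in\C(t)\la X\ra,
\end{align*}
which commutes with $Z$.

\begin{proposition}\label{fact}
There are unique $W_-\in1+\n\la X\ra$ and $W_+\in\C[t]\la X\ra$ with constant terms $1$ such that $W_-W=W_+$. Moreover,
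\begin{align}\label{ZP}
Z_P:=W_-ZW_-^{-1}=W_+ZW_+^{-1}
\end{align}
has the form $\sum_{i=0}^kt^iX_i'$ with $X_k'=X_k$ and $X_i'\equiv X_i \bmod \m^2$.
\end{proposition}

\begin{proof}
The part of degree $n\geq1$ in the letters $X_i$ of the equation $W_-W=W_+$ reads
\begin{align}\label{rec}
W_+^{(n)}-W_-^{(n)}=\sum_{j<n}W_-^{(j)}W^{(n-j)}.
\end{align}
This determines both factors recursively. The two expressions in \eqref{ZP} agree because $W$ commutes with $Z$. By the second, the coefficient of each word in $Z_P-t^kX_k$ is a polynomial in $t$. By the first, it is $O(t^{k-1})$ at infinity. Conjugation does not change the linear part, which gives the last congruence.
\end{proof}

We define the automorphism $\Phi_P$ by $X_i\mapsto X_i'$, and extend it $\C(t)$-linearly. We also put
\begin{align*}
R_c=W_+(c)\quad(c\in\C),\qquad R=R_0.
\end{align*}
Then $\Phi_P(Z(c))=R_cZ(c)R_c^{-1}$, so $\Phi_P$ is isospectral. By \eqref{rec}, if the coefficients of $P$ are Laurent polynomials in $t$, then so are those of $W_\pm$.

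\begin{proposition}\label{group}
For $P,Q\in\Gamma$ we have
\begin{align}\label{cocycle}
W_\pm^{PQ}=\Phi_P(W_\pm^Q)\,W_\pm^P,\qquad \Phi_{PQ}=\Phi_P\Phi_Q.
\end{align}
If $P=e^f$, then $\Phi_P=\exp(\delta_f)$, where $\delta_f(Z)=[f(t,Z)_+,Z]$ and the subscript denotes the polynomial part in $t$.
\end{proposition}

\begin{proof}
By \eqref{ZP} we have $\Phi_P(W^Q)W_+^P=W_+^PW^Q$. Therefore
\begin{align*}
\Phi_P(W_-^Q)W_-^P\cdot W^PW^Q=\Phi_P(W_-^Q)\Phi_P(W^Q)W_+^P=\Phi_P(W_+^Q)W_+^P.
\end{align*}
Uniqueness gives the first formula in \eqref{cocycle}, and the second follows from it and \eqref{ZP}. Thus $\tau\mapsto\Phi_{e^{\tau f}}$ is a one-parameter group. By \eqref{rec}, it is polynomial in $\tau$ in each degree, and the derivative of $W_+$ at $\tau=0$ is $f(t,Z)_+$. Hence its generator is $\delta_f$.
\end{proof}

For $k=1$, the coefficient of $t^0$ in $t^{-m}Z^{n+m}$ is $c_{n,m}$, so $\delta_f$ is the derivation \eqref{delta}. Differentiating \eqref{cocycle} shows that the series $R(\tau)$ attached to $e^{\tau f}$ satisfies
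\begin{align*}
\frac{dR}{d\tau}=\delta_f(R)+R\sum f_{n,m}c_{n,m},\qquad R(0)=1.
\end{align*}
This is the equation which defines $R$ in \cite{Kon}.

\begin{remark}\label{trivial}
Let $u$ and $v$ be series in one variable with constant terms $1$. For $P=u(x)$ we have $W_-=1$, so $\Phi_P$ is the identity. For $P=v(y)$ we have $W_+=v(X_k)$, so $\Phi_P$ is inner.
\end{remark}

\subsection{Quasi-determinant formula for the symmetries}
Expand a weight at $t=\infty$ as $W=\sum_jm_jt^{-j}$, with moments $m_j\in\A$. As in \cite[Sec.~4]{WL}, the monic Laurent bi-orthogonal polynomial $\pi_n\in\A[t]$ of degree $n$ and its normalization factor $H_n$ are defined by
\begin{align}\label{orth}
[t^j]\,(\pi_nW)=H_n\delta_{j,n},\qquad 0\le j\le n,
\end{align}
where $[t^j]$ extracts a coefficient. If the Toeplitz matrix $(m_{i-j})_{i,j=0}^{n-1}$ is invertible, this linear system has the unique solution
\begin{align*}
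\pi_n=\begin{vmatrix}m_0&\cdots&m_{1-n}&1\\ \vdots&&\vdots&\vdots\\ m_{n-1}&\cdots&m_0&t^{n-1}\\ m_n&\cdots&m_1&\boxed{t^n}\end{vmatrix},\qquad
H_n=\begin{vmatrix}m_0&\cdots&m_{1-n}&m_{-n}\\ \vdots&&\vdots&\vdots\\ m_{n-1}&\cdots&m_0&m_{-1}\\ m_n&\cdots&m_1&\boxed{m_0}\end{vmatrix}.
\end{align*}
The relation of such polynomials to factorization is classical for matrix weights \cite{DGK}. Here it takes the following form.

\begin{proposition}
For $P\in\mathcal S$, we have $W_-=\lim t^{-n}\pi_n$ and $R=\lim H_n$ in the $\m$-adic topology.
\end{proposition}

\begin{proof}
The Toeplitz matrices are congruent to the identity modulo $\m$, so they are invertible. In $W$, a word of length $l$ occurs only with powers $t^j$ such that $|j|\le kl$. By \eqref{rec}, the same holds for $W_-$. Hence, for $n\ge kl$, the series $t^nW_-$ is congruent modulo $\m^{l+1}$ to a monic polynomial of degree $n$. As $t^nW_-W=t^nW_+$, this polynomial solves \eqref{orth} modulo $\m^{l+1}$, with $R$ in place of $H_n$. Uniqueness gives $\pi_n\equiv t^nW_-$ and $H_n\equiv R$ modulo $\m^{l+1}$.
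\end{proof}

\subsection{Completeness of the construction}
For $k=1$, the infinitesimal form of the next result is stated in \cite{Kon}.

\begin{proposition}\label{all}
Every isospectral automorphism has the form $\Ad g\circ\Phi_P$ with $P\in\mathcal S$.
\end{proposition}

\begin{proof}
Let $\A_n$ be the homogeneous component of degree $n$. Suppose that $\Psi$ is isospectral and that $\Psi(Z)\equiv Z+E \bmod \m^{n+2}$ with $E\in\A_{n+1}[t]$. This always holds for $n=1$.

The centralizer in $\A_j$ of a non-zero linear form $\ell$ is $\C\ell^j$. So if $g\ell g^{-1}\equiv\ell \bmod \m^{n+1}$, we can multiply $g$ on the right by a polynomial in $\ell$ to get $g\equiv1\bmod\m^n$. It follows that $E(c)\in[\A_n,Z(c)]$ for all $c\in\C$. The map $D\mapsto[D,Z(c)]$ on $\A_n$ has the same rank for all $c$. By the Smith normal form over $\C[t]$, we get $E=[D_+,Z]$ with $D_+\in\A_n[t]$. The same argument for $Z/t^k$ gives $E=[D_-,Z]$ with $D_-\in\A_n[s]$.

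Now $D_+-D_-=\lambda(t)Z^n$ for a Laurent polynomial $\lambda$. We absorb the terms $t^j$ of $\lambda$ with $j\ge0$ into $D_+$, and those with $j\le-kn$ into $D_-$. Then $f=\lambda z^n$ satisfies $e^f\in\mathcal S$, and $D_+=f(t,Z)_++d$ with $d\in\A_n$. Hence $\Theta=\Ad(1+d)\circ\Phi_{e^f}$ agrees with $\Psi$ on $Z$ modulo $\m^{n+2}$. The automorphism $\Theta^{-1}\Psi$ satisfies our assumption with $n+1$ in place of $n$. The automorphisms $\Ad g\circ\Phi_P$ form a group by \eqref{cocycle}, and the corrections have increasing degree. So the process converges to the required $g$ and $P$.
\end{proof}

\section{Algebraicity of the symmetries}\label{sec4}

In this section, we prove the conjecture for a class of series which is larger than the class of rational functions.

\begin{definition}
We call $P\in\Gamma$ \emph{split} if $P=UV$ with $U\in K_x(t)$ and $V\in K_y(t)$. Both fields are regarded as subfields of $\C(t)((z))$.
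\end{definition}

The factors $U$ and $V$ need not belong to $\Gamma$. For $k=1$, the two fields are $K_x(y)$ and $K_y(x)$.

\subsection{A transformation of Geronimus type}
We first divide the trivial weight by a polynomial in $t$ whose coefficients are algebraic functions of $Z$. The use of companion matrices to describe monic divisors is standard for matrix polynomials \cite{GLR}.

\begin{theorem}\label{ger}
Let $w(t,z)=\sum_jw_j(z)t^j\in\OO_z[t]$. Assume that $\bar w=w(t,0)$ is monic of degree $r\geq0$, and let $P=\bar w/w$. Then $M=W_-\bar w$ is a monic polynomial of degree $r$ in $\A[t]$, and for the weight $t^r/w(t,Z)$ we have $M=\pi_r$ and $R=H_r$. The coefficients of $M$ and all the series $R_c$ are algebraic.
\end{theorem}

\begin{proof}
The factorization gives
\begin{align}\label{M}
M=W_-\bar w=W_+\,w(t,Z).
\end{align}
By the second expression, the coefficient of each word in $M-\bar w$ is a polynomial in $t$. By the first, it is $O(t^{r-1})$. So $M$ is monic of degree $r$ and $M\equiv\bar w\bmod\m$. Moreover, $M\cdot t^r/w(t,Z)=t^rW_+$, which is \eqref{orth} for $n=r$. The Toeplitz matrix of this weight is unitriangular modulo $\m$, and thus $M=\pi_r$ and $R=H_r$.

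Put $\Omega=\C[t]\la X\ra=\varprojlim(\A/\m^n)[t]$. Let $L\in\A[t]$ be any monic polynomial of degree $l\ge1$ such that $LZ=Z_PL$. By division with remainder, $\Omega/\Omega L$ is a free left $\A$-module with basis $1,t,\dots,t^{l-1}$. We write its elements as rows, with unit rows $e_0,\dots,e_{l-1}$. Multiplication by $t$ acts on rows by the companion matrix $T$ of $L$. Since $LZ=Z_PL$, right multiplication by $Z$ is also well defined on this module, and it is left $\A$-linear. It sends $t^j$ to $\sum_iX_it^{i+j}$, so its matrix is
\begin{align*}
\Lambda=X_0I+X_1T+\dots+X_kT^k.
\end{align*}
The entries of $\Lambda$ lie in $\m$. Consequently,
\begin{align}\label{rem}
w(t,Z)\bmod\Omega L=\sum_je_0T^jw_j(\Lambda).
\end{align}

By \eqref{ZP} we have $MZ=Z_PM$. Suppose that $r\geq1$, and take $L=M$. The left side of \eqref{rem} vanishes by \eqref{M}. Write $M=\bar w+\sum_{j<r}\xi_jt^j$ with $\xi_j\in\m$. Then $e_0\bar w(T)=-(\xi_0,\dots,\xi_{r-1})$, and \eqref{rem} becomes
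\begin{align}\label{system}
(\xi_0,\dots,\xi_{r-1})=\sum_je_0T^j\big(w_j(\Lambda)-w_j(0)I\big).
\end{align}
Regard the $\xi_j$ as new letters. By Proposition \ref{closure}(3), the right side consists of algebraic series in $X$ and $\xi$. Each of its monomials contains a letter $X_i$, so the system is regular. Hence the $\xi_j$ are algebraic by Proposition \ref{closure}(1). For $r=0$ we simply have $M=1$.

Finally, take $L=(t-c)M$, whose coefficients are now known to be algebraic. Since $W_+^{-1}-R_c^{-1}\in(t-c)\Omega$, we have
\begin{align*}
w(t,Z)=W_+^{-1}M\equiv R_c^{-1}M\bmod\Omega L.
\end{align*}
Thus $R_c^{-1}$ is the last entry of the row \eqref{rem}, which is algebraic. Therefore $R_c$ is algebraic.
\end{proof}

\subsection{Split series}
\begin{theorem}\label{suff}
If $P\in\Gamma$ is split, then all $R_c$ are algebraic, and $\Phi_P$ restricts to an automorphism of $\Aa$.
\end{theorem}

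\begin{proof}
Let $\mathcal G$ be the set of $P\in\Gamma$ for which all $R_c$ are algebraic. For $P\in\mathcal G$, every $Z_P(c)$ is algebraic, and so is every $X_i'$ by interpolation. The series $\xi_i=\Phi_P^{-1}(X_i)$ solve the regular system $X_i'(\xi)-X_i=0$, so they are algebraic as well. By Proposition \ref{closure}(2), $\Phi_P$ restricts to an automorphism of $\Aa$. Now \eqref{cocycle} and its special case $W_+^{1/P}=\Phi_P^{-1}(W_+^P)^{-1}$ show that $\mathcal G$ is a group. We claim that it contains the following elements of $\Gamma$.

(a) \emph{The series $p(t,x)/p(t,0)$, where $p\in\OO_x[t]$ and $p(t,0)\ne0$.} This follows from Theorem \ref{ger} after scaling $p$ and taking the inverse.

(b) \emph{The series $q(s,y)/q(s,0)$, where $q\in\OO_y[s]$ and $q(0,0)\neq0$.} Here $W$ is regular at $t=\infty$, with value $\kappa=q(0,X_k)/q(0,0)$. So $W_-=\kappa W^{-1}$ and $W_+=\kappa$, which is algebraic.

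(c) \emph{The series $P=w(s,y)/s^r$, where $w\in\OO_y[s]$ and $w(s,0)=s^r$.} Put $Q=t^r/w(t,z)$. Theorem \ref{ger} shows that $R^Q$ is algebraic and that $W_-^Q=t^{-r}M$, where $M$ has algebraic coefficients. Consider the involution $\sigma$ of $\C[t^{\pm1}]\la X\ra$ given by $t\mapsto s$ and $X_i\mapsto X_{k-i}$. It sends $Z$ to $Z/t^k$, and hence $W^Q$ to $(W^P)^{-1}$. Applying it to $W_-^QW^Q=W_+^Q$, we obtain
\begin{align*}
\sigma(R^Q)^{-1}\sigma(W_+^Q)\cdot W^P=\sigma(R^Q)^{-1}\sigma(t^{-r}M).
\end{align*}
This is the factorization of $W^P$. So $W_+^P$ is a polynomial in $t$ with algebraic coefficients, and the claim is proved.

Next, let $p\in\OO_y[s]$ with $p(s,0)\ne0$. Weierstrass preparation gives $p=wq$, where $w,q\in\C[[y]][s]$, the polynomial $w$ is monic, $w(s,0)=s^r$, and $q(0,0)\ne0$. The roots of $w$ are roots of $p$, so they are algebraic over $\C(y)$. Thus $w,q\in\OO_y[s]$, and $p/p(s,0)\in\mathcal G$ by (b) and (c).

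Now let $P=UV$ be split. Then $U$ is a quotient of two elements of $\OO_x[t]$, and $V$ is a quotient of two elements of $\OO_y[s]$. From each of these four polynomials we remove a power of $x$ or $y$, and then its value at $z=0$. This gives $P=z^n\lambda(t)P_1$ with $n\in\mathbb Z$, $\lambda\in\C(t)$ and $P_1\in\mathcal G$. Both $P$ and $P_1$ lie in $\Gamma$, so $z^n\lambda=1$.
\end{proof}

A rational function is split, with $V=1$. We have therefore proved Kontsevich's conjecture.

\begin{corollary}\label{cor}
Let $P(x,y)$ be a rational function which is regular at the origin with $P(0,0)=1$, and let $\delta$ be given by \eqref{delta}. Then $\exp(\delta)$ restricts to an automorphism of the algebra of algebraic series in $X$ and $Y$. The series $R$ is algebraic, and for every $c\in\C$ there is an algebraic series $R_c$ such that
\begin{align*}
RXR^{-1}+cY=R_c(X+cY)R_c^{-1}.
\end{align*}
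\end{corollary}

\section{Classification of algebraic symmetries}\label{sec5}

In this section, we prove the converse of Theorem \ref{suff}. We identify $z$ with $\sum_ia_it^i$. This embeds $\C[t^{\pm1}][[z]]$ into the domain
\begin{align*}
\mathcal D=\C[t^{\pm1}][[a_0,\dots,a_k]],
\end{align*}
and the substitution $a=(z,0,\dots,0)$ is a left inverse of the embedding.

\subsection{Recovering the series from the automorphism}
Fix $P\in\mathcal S$ and $\Psi=\Ad g\circ\Phi_P$. Using \eqref{rho}, put
\begin{align*}
N(a,a')=\Delta\big(\Psi(Z)\big)\in\C[[a,a']][t].
\end{align*}
We need its two specializations in $\mathcal D$,
\begin{align*}
N_1=N\big(a,(0,\dots,0,y)\big),\qquad N_2=N\big(a,(x,0,\dots,0)\big).
\end{align*}
They depend on the unknown series $g(a)$, but it cancels in their quotient. Let $P_0(z)=P(\infty,z)$, and define
\begin{align*}
u(x)=g(x,0,\dots,0)P_0(x),\qquad v(y)=g(0,\dots,0,y),\qquad Q=P\,\frac{v(y)}{u(x)}\in\mathcal S.
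\end{align*}

\begin{proposition}\label{recover}
We have $N_1=g(a)W_-(a)/v(y)$ and $N_2=g(a)W_+(a)/u(x)$. Consequently,
\begin{align}\label{Q}
Q=N_2/N_1,\qquad Q^{-1}=N_1\big|_{a=(z,0,\dots,0)}.
\end{align}
\end{proposition}

\begin{proof}
Put $G=gW_-$ and $z'=\sum_ia_i't^i$. Then $\Psi(Z)G=GZ$, and the diagonal entries of $\rho(\Psi(Z))$ are $z$ and $z'$. The upper right entry of this identity gives
\begin{align}\label{key}
G(a)-N(a,a')\,G(a')=(z-z')\,\Delta G.
\end{align}
We compute $G$ on two coordinate axes by the uniqueness of the factorization, which also holds after specializing the letters. At $(0,\dots,0,b)$, the weight is $P(t,t^kb)$. It lies in $\C[t][[b]]$ because $P\in\mathcal S$, so $W_-=1$. At $(b,0,\dots,0)$, the weight is $P(t,b)\in\C[s][[b]]$, so $W_+=P_0(b)$. Thus
\begin{align}\label{axes}
G(0,\dots,0,b)=v(b),\qquad G(b,0,\dots,0)=u(b)/P(t,b).
\end{align}
Both substitutions $a'=(0,\dots,0,y)$ and $a'=(x,0,\dots,0)$ turn $z'$ into $z$. Hence \eqref{key} yields $N_1=G(a)/v(y)$ and $N_2=G(a)P/u(x)$. As $W_-(a)P=W_+(a)$, these are the stated formulas. Their quotient is $Q$, and the last identity follows from \eqref{axes}.
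\end{proof}

\subsection{Linear disjointness}
Inside $\Frac\mathcal D$, consider the field $E=\C(t,z)$ and its three extensions
\begin{align*}
E_1=K_x(t),\qquad E_2=K_y(t),\qquad \widetilde E=K_a(t).
\end{align*}
Choose a basis $\{\alpha_i\}\subset\OO_x$ of $K_x$ over $\C(x)$, and a basis $\{\beta_j\}\subset\OO_y$ of $K_y$ over $\C(y)$. These families span $E_1$ and $E_2$ over $E$.

\begin{proposition}\label{disjoint}
The products $\alpha_i\beta_j$ are linearly independent over $\widetilde E$.
\end{proposition}

\begin{proof}
We first prove independence over $E$. Since $t^k=x/y$, after clearing denominators a relation takes the form
\begin{align*}
\sum_{l=0}^{k-1}t^l\sum_{i,j}c_{ijl}(x,y)\,\alpha_i(x)\beta_j(y)=0
\end{align*}
with polynomials $c_{ijl}$. The monomials $t^lx^py^q=z^{p+q}t^{l-kq}$ are distinct for $0\le l<k$. So each inner sum vanishes in $\C[[x,y]]$. The families $\{x^p\alpha_i\}$ and $\{y^q\beta_j\}$ are independent over $\C$, and $\C[[x]]\otimes_\C\C[[y]]$ embeds in $\C[[x,y]]$. Hence all $c_{ijl}$ vanish.

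It remains to show that a finite extension $E'\subset\Frac\mathcal D$ of $E$ is linearly disjoint over $E$ from $K'(t)$, for each finite extension $K'\subset K_a$ of $\C(a)$. The field $F=\C(t,a)=E(a_1,\dots,a_k)$ is purely transcendental over $E$, so it is linearly disjoint from $E'$. It therefore suffices to prove that the Galois closures of $E'F$ and $K'(t)$ over $F$ intersect in $F$.

View $F$ as the function field of $\C^{k+2}$, with coordinates $(t,a)$ or $(t,z,a_1,\dots,a_k)$. The first closure can ramify only along hypersurfaces $B(t,z)=0$. The second can ramify only along hypersurfaces $b(a)=0$. No irreducible hypersurface has both forms. Indeed, suppose that $B(t,\sum a_it^i)=b(a)$. Setting $t=0$ gives $b=B(0,a_0)$. Differentiating in $a_1$ then gives $\partial B/\partial z=0$, so $b$ is constant.

Thus the intersection of the two closures is unramified along every hypersurface of $\C^{k+2}$. By purity of the branch locus \cite[Exp.~X, Thm.~3.1]{SGA}, it defines a connected finite \'etale cover of $\C^{k+2}$. Such a cover is trivial.
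\end{proof}

\subsection{The classification}
By Proposition \ref{all}, the following theorem applies to every isospectral automorphism. In it, $u$ and $v$ denote formal series in one variable with constant terms $1$.

\begin{theorem}\label{main}
Let $P\in\mathcal S$.
\begin{enumerate}
\item All the series $R_c$ are algebraic if and only if $P$ is split. For $k=1$, this is also equivalent to the algebraicity of $R$ alone.
\item The automorphism $\Phi_P$ is algebraic up to an inner automorphism if and only if $u(x)v(y)P$ is split for some $u$ and $v$.
\item The automorphism $\Phi_P$ is rational up to an inner automorphism if and only if $P=u(x)v(y)$ for some $u$ and $v$. In this case it is inner.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' parts follow from Theorem \ref{suff}, Remark \ref{trivial} and \eqref{cocycle}. We prove the converses with the notation of Proposition \ref{recover}.

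\emph{Part (2).} Suppose that $\Psi=\Ad g\circ\Phi_P$ is algebraic. Then the coefficients of $N$ have the form given in Proposition \ref{tri}. Their denominators remain units under our substitutions, and an algebraic series remains algebraic on a coordinate axis. Therefore
\begin{align*}
N_1\in\widetilde EE_2,\qquad N_2\in\widetilde EE_1,\qquad Q\in E_1E_2,
\end{align*}
where the last inclusion uses the second identity in \eqref{Q}. Since $E_1$ and $E_2$ are algebraic over $E$, we can write finite sums
\begin{align*}
Q=\sum c_{ij}\alpha_i\beta_j,\qquad N_2=\sum\lambda_i\alpha_i,\qquad N_1^{-1}=\sum\mu_j\beta_j
\end{align*}
with $c_{ij}\in E$ and $\lambda_i,\mu_j\in\widetilde E$. By $Q=N_2/N_1$ and Proposition \ref{disjoint}, we get $c_{ij}=\lambda_i\mu_j$. So the matrix $(c_{ij})$ has rank one. Rank does not depend on the field, and hence $c_{ij}=\lambda_i'\mu_j'$ with $\lambda_i',\mu_j'\in E$. Thus
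\begin{align*}
Q=\Big(\sum\lambda_i'\alpha_i\Big)\Big(\sum\mu_j'\beta_j\Big)
\end{align*}
is split.

\emph{Part (1).} Suppose that all $R_c$ are algebraic, or that $k=1$ and $R$ is algebraic. Then $\Phi_P$ is algebraic. The argument above with $g=1$ shows that $P/P_0(x)$ is split. Moreover, $P_0(x)=R(x,0,\dots,0)$ lies in $\OO_x$. So $P$ is split.

\emph{Part (3).} Suppose that $\Psi$ is rational. By Proposition \ref{tri} and \eqref{Q}, we have $N_1,N_2\in\C(t,a)$ and $Q\in\C(t,z)$. By Proposition \ref{recover}, $N_2$ is a unit of $\C[t][[a]]$ and $N_1$ is a unit of $\C[s][[a]]$.

Write $N_2$ as a quotient of coprime polynomials in $\C[t,a]$. The ring $\C[t][[a]]$ is faithfully flat over the localization of $\C[t,a]$ at the set $1+(a)$. So the numerator and the denominator divide each other in this localization, and being coprime they are units there. Hence each of their irreducible factors lies in $1+(a)\C[t,a]$ after scaling. Likewise, the irreducible factors of $N_1$ lie in $1+(a)\C[s,a]$ after scaling.

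Let $B\in\C[t^{\pm1},z]$ be an irreducible factor of the numerator or denominator of $Q$. It remains irreducible in $\C[t^{\pm1},a]=\C[t^{\pm1},z,a_1,\dots,a_k]$. Since $Q=N_2/N_1$, it is one of the factors just described, up to a constant and a power of $t$. Put $a=(z,0,\dots,0)$ for a factor of $N_2$, and $a=(0,\dots,0,y)$ for a factor of $N_1$. We find that, up to the same ambiguity, $B$ lies in $1+z\C[t,z]$ or in $1+y\C[s,y]$. As $Q=1$ at $z=0$, it follows that
\begin{align*}
Q=Q_+Q_-,\qquad Q_+\in1+z\C[t][[z]],\quad Q_-\in1+y\C[s][[y]].
\end{align*}
A monomial $z^nt^{-m}$ can occur in $\log Q_+$ only if $m\le0$, in $\log Q_-$ only if $m\ge kn$, and in $\log Q$ only if $0\le m\le kn$. For $n\geq1$ the first two ranges are disjoint. So $Q_+$ is a series in $x$ and $Q_-$ is a series in $y$, and $P$ has the required form.
\end{proof}

\subsection{Examples}
We take $k=1$ and assume that $P(x,0)=P(0,y)=1$. If $uvP$ is split, then restriction to the two axes shows that $u$ and $v$ are algebraic. So $\Phi_P$ is algebraic up to an inner automorphism exactly when $P$ itself is split.

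\begin{example}
Let $\alpha\in\OO_x$ with $\alpha(0)=0$, and let $P=(1-\alpha(x)y)^{-1}$. Theorem \ref{ger} applies with $w=t-z\alpha(z)$ and $M=t-T$. From \eqref{system} and $MZ=Z_PM$, we obtain
\begin{align*}
\Phi_P(X)=X+YT-TY,\qquad T=(X+YT)\,\alpha(X+YT).
\end{align*}
For $\alpha=x$, this is the inverse of Kontsevich's example. For $\alpha=\sqrt{1+x}-1$, the series $P$ is not a rational function times $u(x)v(y)$. By Theorem \ref{main}(3), $\Phi_P$ is then an algebraic symmetry which is not given by the Ansatz, even up to an inner automorphism.
\end{example}

\begin{example}
Let $\alpha=\sqrt{1+x}-1$ again, and let $P=1-\alpha(x)\alpha(y)$. Its coefficient matrix $(c_{ij})$ has rank two. So $P$ is an algebraic function which is not split, and $\Phi_P$ is not algebraic.
\end{example}

\begin{example}
Let $P=(1-xy)^\tau$ with $\tau\in\C$. For $\tau\notin\mathbb Q$, this series is transcendental. For $\tau\in\mathbb Q\setminus\mathbb Z$, it ramifies along $xy=1$, whereas elements of $E_1E_2$ ramify only along horizontal and vertical lines. Thus $\Phi_P$ is algebraic exactly when $\tau\in\mathbb Z$. On the other hand, the commutative image of $R$ is
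\begin{align*}
\exp\Big(-\tau\sum_{n\ge1}\binom{2n}{n}\frac{(a_0a_1)^n}{n}\Big)=\Big(\frac{1+\sqrt{1-4a_0a_1}}{2}\Big)^{2\tau},
\end{align*}
which is algebraic for every rational $\tau$. Hence the algebraicity of $R$ cannot be read off from its commutative image.
\end{example}

\begin{remark}
Theorem \ref{main} concerns one finite system of equations which serves all matrix sizes. One may instead ask that $\Phi_P$ be an algebraic map on $d\times d$ matrices for each $d$ separately. Split series have this weaker property, but we do not determine all series which have it.
\end{remark}

\appendix
\section{Basic facts on quasi-determinants and algebraic series}

For a square matrix $A$ over a ring, the quasi-determinant at the boxed position $(i,j)$ is
\begin{align*}
|A|_{i,j}=a_{ij}-r\,(A^{i,j})^{-1}c.
\end{align*}
Here $A^{i,j}$ is obtained by deleting row $i$ and column $j$, while $r$ and $c$ are this row and this column without $a_{ij}$; see \cite{GGRW}. A matrix over $\A$ is invertible as soon as it is invertible modulo $\m$.

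The following properties are well known. We include the proofs in the form used above.

\begin{proposition}\label{closure}
Over any finite alphabet, the following hold.
\begin{enumerate}
\item If the left sides of a regular system are algebraic series in $X$ and $\xi$, then its solution is algebraic.
\item Algebraic series form a subalgebra, which is closed under inversion of units and under substitution of algebraic series with zero constant terms.
\item If $\alpha\in\OO_z$ and $\Lambda$ is a square matrix over $\Aa\cap\m$, then $\alpha(\Lambda)$ has algebraic entries.
\item If $h\in\Aa$, then $h(a)\in\OO_a$. An element of $\OO_a$ remains algebraic when some of the variables are set to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write the left sides $F_1,\dots,F_r$ as the components $\eta_1,\dots,\eta_r$ of the solution of one regular polynomial system $G(X,\xi;\eta)=0$. Add the equations $\eta_1=\dots=\eta_r=0$, and regard both $\xi$ and $\eta$ as unknowns. Eliminating $\eta$ from the linear part leaves the matrix $J$. So the enlarged polynomial system is regular, and it defines the solution.

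(2) Sums and products are obtained by adding one equation to the defining systems. Inversion follows from (1) and the equation $(1+h)(1+\xi)-1=0$. Substitution follows from (1) after substituting in a defining system.

(3) Let $F(z,\alpha)=0$ be a minimal polynomial equation, and let $e$ be the order of $\partial_\alpha F(z,\alpha(z))$. Write $\alpha=p(z)+z^e\beta$, with $p$ a polynomial and $\beta(0)=0$. Then $G(z,\xi)=z^{-2e}F(z,p+z^e\xi)$ is a polynomial with $G(0,0)=0$ and $\partial_\xi G(0,0)\ne0$. The matrix $\Xi=\beta(\Lambda)$ solves $G(\Lambda,\Xi)=0$, with the monomials written as $\Lambda^i\Xi^j$. This is a regular system for the entries of $\Xi$, so (1) and (2) apply.

(4) The commutative image $\xi(a)$ of the solution satisfies a polynomial system with invertible Jacobian matrix. So every derivation of $\C(a,\xi(a))$ over $\C(a)$ vanishes, and this extension is algebraic. To set a variable to zero, first divide a polynomial equation by the highest possible power of that variable.
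\end{proof}

\end{document}
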